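\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}
\title[Cup products in moment-angle complexes]{Cup products in moment-angle
complexes without a diagonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem that identifies the integral cohomology
ring of a moment-angle complex $\ZZ_K$ with the $\operatorname{Tor}$-algebra of
the face ring of~$K$, including its functoriality for arbitrary simplicial
maps. No product on the cochains of $\ZZ_K$ has to be constructed or computed.
The cellular cochains form the square-free part of the Koszul algebra, so every
cohomology class is a sum of classes supported on sets of vertices. If two
supports are disjoint, the product is determined by functoriality. If they
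meet, the product vanishes for the same reason as on a circle.

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$; we do not require every
singleton to be a simplex. Its \emph{face ring} $\Z[K]$ is obtained from
$\Z[v_1,\dots,v_m]$ by setting $\prod_{i\in\omega}v_i=0$ for all
$\omega\notin K$. Its \emph{Koszul algebra} is the graded commutative
differential algebra
$$
A(K)=\Lambda[u_1,\dots,u_m]\otimes\Z[K],\qquad
\deg u_i=1,\quad\deg v_i=2,\quad du_i=v_i,\quad dv_i=0.
$$
With $D^2$ the closed unit disc in $\mathbb C$, the \emph{moment-angle complex}
is
$$
\ZZ_K=\bigl\{z\in(D^2)^m:\{i:|z_i|<1\}\in K\bigr\}.
$$
A simplicial map $\varphi\colon K\to L$, that is, a map $[m]\to[n]$ taking
simplices of $K$ to simplices of~$L$, induces a map
$\ZZ_\varphi\colon\ZZ_K\to\ZZ_L$ and a homomorphism of differential algebras
$\varphi^*\colon A(L)\to A(K)$ by
$$
\ZZ_\varphi(z)_j=\prod_{\varphi(i)=j}z_i,\qquad
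\varphi^*u_j=\sum_{\varphi(i)=j}u_i,\qquad
\varphi^*v_j=\sum_{\varphi(i)=j}v_i.
$$

\begin{theorem}
The graded rings
$$
H^*(\ZZ_K;\Z),\qquad H\bigl(A(K)\bigr),\qquad
\operatorname{Tor}_{\Z[v_1,\dots,v_m]}\bigl(\Z[K],\Z\bigr)
$$
are isomorphic, functorially with respect to all simplicial maps.
\end{theorem}

The integral ring isomorphism is due to Franz~\cite{fr06} and to Baskakov,
Buchstaber and Panov~\cite{bbp}. The proof in~\cite{bbp} (see also
\cite[\S\,4.5]{bp}) passes to a quotient of $A(K)$ by means of an inductively
built homotopy operator, and then recovers the product of this quotient from a
cellular approximation of the diagonal. The later short proof by
Franz~\cite{fr20} rests on the Eilenberg--Moore theorem that the shuffle map is
a map of coalgebras, and on two Mayer--Vietoris inductions. It also gives a
quasi-isomorphism of cochain algebras, which we do not claim, and is functorial
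for inclusions of subcomplexes; more general maps are studied in~\cite{ff}.

We take the cells of $\ZZ_K$ and the additive description of its cochains
from~\cite{bbp}. The vanishing~\eqref{acyclic} below goes back to
Hochster~\cite{ho}, and the division of products into a disjoint and an
overlapping case to Baskakov~\cite{ba}. The closest treatment of these two cases
is by Bahri, Bendersky, Cohen and Gitler~\cite[Th.~1.4 and~1.6]{bbcg}, who use a
stable splitting of $\ZZ_K$ and null-homotopies of reduced diagonals. Here the
first case follows from one simplicial map, and the second from the classical
covering argument of Lusternik--Schnirelmann theory. Besides cellular cohomology
itself, we use only the following textbook facts.
\begin{itemize}
\item[(a)] \cite[\S\,3.B]{ha}. For finite cell complexes $X$ and $Y$, the rule
$(a\times b)(e\times e')=a(e)b(e')$ identifies the cellular cochain complex of
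$X\times Y$ with the tensor product of those of $X$ and~$Y$, naturally for
cellular maps. Interchanging the factors takes $a\times b$ to
$(-1)^{\deg a\deg b}\,b\times a$. For cocycles,
$[a\times b]=[a\times1]\smile[1\times b]$.
\item[(b)] \cite[\S\,3.2]{ha}. If $X$ is the union of open sets $U$ and $V$, and
$\alpha,\beta\in H^*(X)$ restrict to zero on $U$ and $V$ respectively, then
$\alpha\smile\beta=0$, because this product comes from $H^*(X,U\cup V)=0$.
\end{itemize}

\begin{proof}[Proof of Theorem 1]
The algebra $\Lambda[u_1,\dots,u_m]\otimes\Z[v_1,\dots,v_m]$ is the Koszul
resolution of $\Z$ over $\Z[v_1,\dots,v_m]$. Tensoring it with $\Z[K]$ gives
$A(K)$, and the formulas for $\varphi^*$ define a map of resolutions. This
identifies the second and third rings functorially, so it remains to compare the
first two.

Give both $u_i$ and $v_i$ the multidegree $e_i$, the $i$th basis vector
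of~$\Z^m$. Then $A(K)$ is the direct sum of its multihomogeneous
subcomplexes~$A_k$. We claim that
\begin{equation}\label{acyclic}
H(A_k)=0\quad\text{if }k_i\ge2\text{ for some }i.
\end{equation}
Indeed, every monomial of multidegree $k$ or $k+e_i$ is then divisible by~$v_i$,
and whether a monomial vanishes in $A(K)$ depends only on which $v_j$ occur in
it. So multiplication by $v_i$ is an isomorphism of complexes
$A_k\to A_{k+e_i}$. But it is zero in cohomology, since $v_i=du_i$. This
proves~\eqref{acyclic}. Identifying subsets of $[m]$ with their characteristic
vectors, we conclude that the inclusion of
$C(K)=\bigoplus_{I\subseteq[m]}A_I$ into $A(K)$ is an isomorphism in cohomology.

Divide $D^2$ into the point~$1$, the rest of the circle, and the open disc.
Denote the dual cochains by $1$, $u$, $v$, with orientations chosen so that
$du=v$. Then $\ZZ_K$ is a subcomplex of $(D^2)^m$, and its cellular cochains
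have the basis $x_1\times\dots\times x_m$, where $x_i\in\{1,u,v\}$ and
$\{i:x_i=v\}\in K$. Writing $u_i$ or $v_i$ for $u$ or $v$ in the $i$th place
turns these into the basis monomials $x_1\cdots x_m$ of~$C(K)$. The
differentials agree by the Leibniz rule. Thus $C(K)$ is the cellular cochain
complex of~$\ZZ_K$, and we may identify $H^*(\ZZ_K)$ with $H(A(K))$ as graded
groups.

This identification is functorial. For $r\ge0$, the multiplication
$\mu\colon(D^2)^r\to D^2$ sends the vertex to~$1$ and maps each $1$-cell
identically onto the $1$-cell of~$D^2$. Hence it is cellular, $\mu^*1=1$,
$\mu^*u=\sum u_i$, and $\mu^*v=d\mu^*u=\sum v_i$. Now $\ZZ_\varphi$ is the
restriction of a permutation of coordinates followed by a product of $n$ such
multiplications. By~(a), it is cellular and acts on cochains by
\begin{equation}\label{natural}
\ZZ_\varphi^*(x_1\cdots x_n)=\varphi^*(x_1)\cdots\varphi^*(x_n)
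=\varphi^*(x_1\cdots x_n),
\end{equation}
the signs from the permutation being those of graded commutativity in~$A(K)$.

It remains to show that $[a]\smile[b]=[ab]$ for cocycles $a\in A_I$ and
$b\in A_J$, where $I,J\subseteq[m]$.

\emph{Suppose that $I$ and $J$ are disjoint.} The product $\ZZ_K\times\ZZ_K$ is
the moment-angle complex of the join $K*K$ on~$[2m]$. Let $b'$ be $b$ with all
indices raised by~$m$. The cochains $a\times1$, $1\times b$ and $a\times b$ are
the elements $a$, $b'$ and $ab'$ of $C(K*K)$, so (a) says that
$$
[a]\smile[b']=[ab']\quad\text{in }H^*(\ZZ_{K*K}).
$$
Define a simplicial map $\varphi\colon K\to K*K$ by $\varphi(i)=i$ for $i\in I$
and $\varphi(i)=m+i$ otherwise. Then $\varphi^*a=a$ and $\varphi^*b'=b$, whence
$\varphi^*(ab')=ab$. Applying $\ZZ_\varphi^*$ to the displayed equality and
using~\eqref{natural}, we get $[a]\smile[b]=[ab]$.

\emph{Suppose that $I$ and $J$ have a common element~$i$.} Then $[ab]=0$
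by~\eqref{acyclic}. Every monomial of $a$ or $b$ contains $u_i$ or~$v_i$, so
both cochains vanish on the subcomplex $Y=\{z\in\ZZ_K:z_i=1\}$. For a point
$p\ne1$ of the unit circle, the open set $U_p=\{z\in\ZZ_K:z_i\ne p\}$
deformation retracts onto~$Y$. To see this, identify $D^2\setminus\{p\}$ with
the closed upper half-plane by a M\"obius map sending $1$ to~$0$, and contract
the $i$th coordinate linearly to~$0$. Boundary points stay on the boundary, so
the deformation stays in~$U_p$. Hence $[a]$ and $[b]$ restrict to zero on
every~$U_p$. Any two of these sets cover~$\ZZ_K$, and (b) gives
$[a]\smile[b]=0=[ab]$.
\end{proof}

\end{document}
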